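\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathrm{K}3^{[2]}}
\DeclareMathOperator{\Pic}{Pic}

\title{Rational surfaces in hyper-K\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the blow-up of the plane at $r\leq 10$ general points embeds into a projective hyper-K\"ahler fourfold of $\KK$-type. The surface is obtained from a Lagrangian plane by flopping $r$ disjoint planes which cross it transversally. Applied to a quartic with $60$ lines, the same construction gives a smooth rational surface of Picard number $61$ in a fourfold of $\KK$-type, although such fourfolds have $h^{1,1}=21$.
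\end{abstract}

\maketitle

\section{Introduction}

A smooth rational surface carries no holomorphic $2$-form, so it is Lagrangian in any hyper-K\"ahler fourfold which contains it. The case of the plane is well understood, because of its role in birational geometry \cite{Muk84}, \cite{WW03}, \cite{HT09}. Much less is known about the other rational surfaces, and the question of which of them occur is taken up in the recent problem list \cite[\S2]{EHKMPS}.

The standard examples come from double covers. If $Y$ is the quotient of a K3 surface $S$ by a non-symplectic involution, then $Y$ embeds into the Hilbert square $S^{[2]}$, see \cite{Bea11}. This produces all del Pezzo surfaces, and hence the blow-up of $\PP^2$ at $r\leq 8$ general points. However, it requires a smooth curve in $|-2K_Y|$, which does not exist for $r\geq 9$ general points, and it only gives surfaces of Picard number at most $20$. In the opposite direction, it is observed in \cite{EHKMPS} that polarized fourfolds containing such a blow-up have at most $19$ moduli, while $r$ points have $2r-8$. This excludes $r\geq 14$ very general points.

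We give a construction which needs no pluri-anticanonical curve.

\begin{theorem}\label{thm:ten}
Let $r\leq 10$. The blow-up of $\PP^2$ at $r$ general points admits a closed embedding into a projective hyper-K\"ahler fourfold of $\KK$-type.
\end{theorem}

For $r=10$ there is no room to spare: our fourfolds vary in a family of dimension $12$, which is also the number of moduli of ten points in the plane.

The input of the construction is the Picard lattice of a projective K3 surface, and each line on that surface contributes one point to the blow-up. The lines need not be linearly independent, so the Picard number of the rational surface can be far larger than the second Betti number of the fourfold, which is $23$.

\begin{theorem}\label{thm:sixty}
Let $S\subset\PP^3$ be a smooth quartic with exactly $r$ lines, such that the discriminant group of $\Pic(S)$ is cyclic of order prime to $13$. Then some projective fourfold of $\KK$-type contains a blow-up of $\PP^2$ at $r$ distinct points. In particular, there is such a fourfold containing a smooth rational surface of Picard number~$61$.
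\end{theorem}

These results do not classify the rational surfaces which occur. We do not determine the largest possible Picard number, and we do not decide whether Theorem~\ref{thm:ten} holds for $r=11,12,13$. We do show that ten is optimal for surfaces obtained by flopping disjoint planes.

\begin{theorem}\label{thm:limit}
Let $X$ be a projective fourfold of $\KK$-type containing the blow-up $Y$ of $\PP^2$ at $r$ very general points. If $X$ contains ten pairwise disjoint planes, each of which meets $Y$ in a curve, then $r\leq 10$.
\end{theorem}

\subsection*{Overview of the contents}

We sketch the proof of Theorem \ref{thm:ten}. The Torelli theorem provides a connected family of fourfolds, each containing a plane $P_0$ and ten disjoint planes which meet $P_0$ transversally at points $p_1,\dots,p_{10}$. Flopping these ten planes blows up $P_0$ at the $p_i$. The difficulty is to show that the points are general.

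We compare two divisors in the family. Along the first, the fourfold is birational to the compactified Jacobian of the genus $2$ curves on a double plane, and the $p_i$ correspond to ten tritangents of the branch sextic. The configurations so obtained have codimension one and satisfy an explicit determinantal equation. Along the second, a uniruled divisor forces three of the points onto a line. By studying rational curves we rule out three other collinearities, and deduce that the equation fails. Since the family is connected, the configurations must be Zariski dense.

In Section \ref{sec:planes} we give the construction and prove Theorem \ref{thm:sixty}. The two divisors are studied in Sections \ref{sec:tritangents} and \ref{sec:collinear}. In Section \ref{sec:general} we prove Theorems \ref{thm:ten} and \ref{thm:limit}. We work over the complex numbers.

\section{Configurations of Lagrangian planes}\label{sec:planes}

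Let $\widetilde\Lambda$ be the even unimodular lattice of signature $(4,20)$, and let $v\in\widetilde\Lambda$ satisfy $v^2=2$. Then $\Lambda=v^\perp$ is the Beauville--Bogomolov lattice of a manifold $X$ of $\KK$-type. The dual lattice $\Lambda^\vee$ consists of the projections
\[
\bar\xi\coloneqq \xi-\tfrac12(\xi\cdot v)v,\qquad \xi\in\widetilde\Lambda .
\]
A marking identifies $H^2(X,\ZZ)$ with $\Lambda$ and $H_2(X,\ZZ)$ with $\Lambda^\vee$. The square of $x\in\Lambda^\vee$ lies in $2\ZZ$ if $x\in\Lambda$, and in $2\ZZ-\frac12$ otherwise. We call $x\in\Lambda^\vee$ a \emph{root} if $x^2=-2$, and a \emph{wall class} if $x^2\in\{-2,-\frac52\}$.

\begin{definition}
Let $M$ be an even lattice of signature $(1,\rho-1)$, and let $w\in M$ satisfy $w^2\geq4$. The pair $(M,w)$ is \emph{admissible} if there is no $y\in M$ with $y^2=-2$ and $w\cdot y=0$, and none with $y^2=0$ and $w\cdot y\in\{1,2\}$. A \emph{line} of $(M,w)$ is a vector $y\in M$ with $y^2=-2$ and $w\cdot y=1$.
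\end{definition}

\subsection{The lattice $N$}\label{subsec:N}
Let $(M,w)$ be admissible, with lines $s_1,\dots,s_r$. We extend the form of $M$ to the group $N\coloneqq M\oplus\ZZ v\oplus\ZZ s_0$ by
\[
v^2=2,\quad s_0^2=-2,\quad v\cdot s_0=1,\quad v\cdot y=w\cdot y,\quad s_0\cdot y=2\,w\cdot y\qquad (y\in M).
\]
Put $v'=2v-s_0$. Then $N$ is the orthogonal sum of $M$ and the lattice with basis $v-w,\,v'$, whose Gram matrix is
\begin{equation}\label{eq:gram}
\begin{pmatrix}2-w^2&3\\3&2\end{pmatrix}.
\end{equation}
Hence $N$ has signature $(2,\rho)$. We assume given a primitive embedding $N\subset\widetilde\Lambda$, and we use its vector $v$ to define $\Lambda$.

Set $\ell_i=\bar s_i$ for $0\leq i\leq r$. We have $\ell_i^2=-\frac52$, and $\ell_0\cdot\ell_i=\frac32$ for $i\geq1$. Let $h\in N_\QQ$ be the vector orthogonal to $M$ and $v$ with $h\cdot s_0=1$, and let $g=\frac23\ell_0+\frac53h$. For $a\in\QQ$, $y\in M_\QQ$ and $x=a\ell_0+\bar y$, one finds
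\begin{equation}\label{eq:square}
h\cdot x=a,\qquad g\cdot x=w\cdot y,\qquad x^2=-\tfrac52a^2+3a\,(w\cdot y)+\bar y^2 .
\end{equation}
Moreover $h^2=(w^2-2)/(2w^2+5)$. It follows that $h^2$, $h\cdot g$ and $g^2$ are positive.

Let $\Omega$ be a connected component of the period domain of $N^\perp\subset\Lambda$. It has dimension $20-\rho$. We let $\Omega^\circ\subset\Omega$ be the complement of the sets $x^\perp\cap\Omega$, where $x$ runs over the wall classes with $x\notin N_\QQ$ and $(h\cdot x)(g\cdot x)\leq0$. Each such $x$ is orthogonal to a point of the segment $[h,g]$. Only finitely many wall classes are orthogonal to some member of a compact family of positive $3$-spaces, so these proper analytic subsets are locally finite. Thus $\Omega^\circ$ is open, dense and connected.

The main result of this section is the following.

\begin{theorem}\label{thm:planes}
For each $\varpi\in\Omega^\circ$ there is a unique marked fourfold $X_\varpi$ of $\KK$-type with period $\varpi$ on which $h+g$ is ample. It has the following properties.
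\begin{enumerate}[label=(\roman*)]
\item For $0\leq i\leq r$, it contains a unique plane $P_i$ whose lines have class $\ell_i$.
\item The planes $P_1,\dots,P_r$ are disjoint. They form the exceptional locus of a birational morphism $X_\varpi\to\overline X$ given by a multiple of $h$.
\item For $i\geq1$, the plane $P_i$ meets $P_0$ transversally at a single point $p_i$.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries}\label{subsec:facts}
We will use the following known facts on a manifold $X$ of $\KK$-type.
\begin{enumerate}[label=(\Alph*)]
\item The K\"ahler cone of $X$ is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to wall classes of type $(1,1)$; see \cite{BM14}, \cite{BHT15}, \cite{Mon15}, \cite{AV15}. Conversely, fix a period and a real $(1,1)$-class $\kappa$ with $\kappa^2>0$ which lies on none of these hyperplanes. Then there is a marked manifold with this period on which $\kappa$ is K\"ahler, and it is unique up to a unique isomorphism; see \cite{Huy99}, \cite{Ver13}, \cite{Mar11}, \cite{Bea83}.
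\item Let $X$ and $X'$ be projective of $\KK$-type. The class of a prime divisor of negative square is a multiple of a root. Call an algebraic root positive if it is positive on ample classes. A Hodge isometry $H^2(X,\ZZ)\to H^2(X',\ZZ)$ which identifies the positive cones and the sets of positive roots is induced by a birational map \cite[\S\S5, 6, 9]{Mar11}.
\item Let $X$ be projective, and let $\delta$ be a positive root with $\delta\cdot\Lambda=\ZZ$. On a general deformation of $(X,\delta)$, the class $\delta$ is that of a prime divisor covered by $1$-cycles of class $\delta$ with rational components; see \cite[Theorem 9.17]{Mar11} and \cite[\S3]{Mar13}. By specialization, $X$ contains an effective divisor of class $\delta$, each point of which lies on such an effective $1$-cycle.
\item If $P\subset X$ is a plane and $\ell$ is the class of its lines, then $\ell^2=-\frac52$ and $[P]=\frac1{24}c_2(X)+\frac12\,\ell\cup\ell$, see \cite{HT09}. Consequently, two planes satisfy
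\[
[P]\cdot[P']=\tfrac12(\ell\cdot\ell')^2-\tfrac18 .
\]
The plane $P$ deforms with $X$ as long as $\ell$ remains a Hodge class \cite{Voi92}.
\item If $X$ is projective, the exceptional locus of a small contraction of $X$ is a disjoint union of planes, each contracted to a point \cite[Theorem 1.1]{WW03}.
\end{enumerate}

We begin by locating the wall classes near the segment $[h,g]$.

\begin{lemma}\label{lem:L}
The form $y\mapsto\bar y^2$ on $M$ is negative definite, and $\bar y$ is a wall class only for $y=\pm s_1,\dots,\pm s_r$. In particular, $\bar y^2\leq-\frac52$ for all $y\neq0$ in $M$.
\end{lemma}
\begin{proof}
Put $c=w\cdot y$, so that $\bar y^2=y^2-c^2/2$. We have $y^2\leq c^2/w^2$, and $w^\perp$ is negative definite. This gives the first claim, and also $\bar y^2\leq-c^2/4$.

If $\bar y$ is a wall class, we may therefore assume $0\leq c\leq 3$. Then $(c,y^2)$ is one of $(0,-2)$, $(1,-2)$, $(2,0)$, $(3,2)$. In the last case $w^2=4$, and $w-y$ is isotropic with $w\cdot(w-y)=1$. Admissibility leaves only the second case. Finally, $\bar y^2=-\frac12$ is impossible because $2\bar y$ would be a root.
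\end{proof}

\begin{lemma}\label{lem:estimate}
Let $x\in\Lambda_\QQ$, and let $x'$ be its component orthogonal to $N$.
\begin{enumerate}[label=(\roman*)]
\item We have $x^2\leq(h\cdot x)^2/h^2+x'^2$.
\item If $(h\cdot x)(g\cdot x)\leq0$, then $x^2\leq-\frac52(h\cdot x)^2+x'^2$. Equality holds only if $x-x'$ is a multiple of $\ell_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The orthogonal complement of $h$ in $N_\QQ\cap\Lambda_\QQ$ consists of the $\bar y$ with $y\in M_\QQ$. It is negative definite by Lemma \ref{lem:L}. This gives (i), and (ii) follows from \eqref{eq:square} applied to $x-x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
Let $x$ be a wall class orthogonal to $\varpi$ and to a point of $[h,g]$. By definition of $\Omega^\circ$ we have $x\in N_\QQ$. Since $N$ is primitive, $x=a\ell_0+\bar y$ with $a\in\ZZ$ and $y\in M$. If $a\neq0$, Lemma \ref{lem:estimate}(ii) gives $x=\pm\ell_0$. If $a=0$, Lemma \ref{lem:L} gives $x=\pm\ell_i$ with $i\geq1$.

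Hence the only walls meeting $[h,g]$ are $\ell_0^\perp$, at the endpoint $g$, and $\ell_1^\perp,\dots,\ell_r^\perp$, at the endpoint $h$. By (A) we obtain $X_\varpi$. The classes $h$ and $g$ are nef and big on it, and $(h+g)\cdot\ell_i=1$ for all $i$.

By the base point free theorem, a multiple of $h$ defines a birational contraction $X_\varpi\to\overline X$. It is small by (B), as no algebraic root is orthogonal to $h$. By (E) its exceptional locus is a disjoint union of planes. By (D) the classes of their lines are among $\ell_1,\dots,\ell_r$. No class occurs twice, since two planes with the same class have intersection number $3$.

We check that every class occurs. Let $\alpha$ be a rational divisor class. Then $h+\epsilon\alpha$ is ample for small $\epsilon>0$ if and only if $\alpha$ is positive on the contracted lines. By (A), this is also equivalent to $\alpha$ being positive on $\ell_1,\dots,\ell_r$. So the two sets of classes span the same cone. The $\ell_i$ have the same square and lie on the affine hyperplane $g=1$ of a negative definite space. Therefore each of them spans an extremal ray of this cone. This proves (ii), and (i) for $i\geq1$.

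The same argument, applied to $g$, gives $P_0$. As $\ell_0$ and $\ell_i$ are not proportional, $P_0\cap P_i$ is finite. By (D) we have $[P_0]\cdot[P_i]=1$, which proves (iii).
\end{proof}

\begin{proposition}\label{prop:flop}
Let $\varpi\in\Omega^\circ$ and $I\subset\{1,\dots,r\}$. Assume that some linear form on $M_\QQ$ is negative on $s_i$ for $i\in I$ and positive on the other lines. Then the Mukai flop $X_I$ of $X_\varpi$ along the planes $P_i$, $i\in I$, is a projective fourfold of $\KK$-type. The strict transform of $P_0$ in $X_I$ is isomorphic to the blow-up of $P_0$ at the points $p_i$, $i\in I$.
\end{proposition}
\begin{proof}
We identify the second cohomology groups of $X_I$ and $X_\varpi$. The non-trivial fibres of $X_I\to\overline X$ are planes. Their lines have class $-\ell_i$ for $i\in I$, and $\ell_i$ for $i\notin I$. The given linear form is $y\mapsto\alpha\cdot\bar y$ for a rational divisor class $\alpha$, which is thus ample over $\overline X$. Hence $X_I$ is projective, and it is of $\KK$-type by \cite{Huy99}.

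Let $\widetilde X$ be the blow-up of $X_\varpi$ along the $P_i$, $i\in I$. The exceptional divisor $E_i$ is the incidence variety in $P_i\times P_i^\vee$, and $\widetilde X\to X_I$ contracts it onto $P_i^\vee$, see \cite{Muk84}. By transversality, the strict transform $Y\subset\widetilde X$ of $P_0$ is the blow-up of $P_0$ at the $p_i$. It meets $E_i$ transversally along the fibre of $E_i\to P_i$ over $p_i$. This fibre maps isomorphically to a line of $P_i^\vee$. Along $E_i$, the kernel of the differential of $\widetilde X\to X_I$ is tangent to the other ruling. Therefore $Y\to X_I$ is injective and unramified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sixty}]
Take $M=\Pic(S)$, and let $w$ be the hyperplane class. No class of square $-2$ is orthogonal to $w$. By Riemann--Roch, an isotropic class of degree $1$ or $2$ would give a moving family of lines or conics, which a K3 surface does not have. So $(M,w)$ is admissible, and its lines are the classes of the lines on $S$.

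The matrix \eqref{eq:gram} has determinant $-13$. Hence $N$ has cyclic discriminant group and signature $(2,\rho)$ with $\rho\leq20$. By \cite[Corollary 1.12.3]{Nik79}, an even lattice of signature at most $(4,20)$ embeds primitively into $\widetilde\Lambda$ if its rank plus the minimal number of generators of its discriminant group is less than $24$. We may thus apply Theorem~\ref{thm:planes}, and then Proposition \ref{prop:flop} with $I=\{1,\dots,r\}$ and the linear form $-w$.

Finally, by \cite[Table 1]{DIS17} there is a smooth quartic with $60$ lines whose transcendental lattice is $\left(\begin{smallmatrix}4&1\\1&14\end{smallmatrix}\right)$. Its discriminant group is cyclic of order $55$.
\end{proof}

\section{Ten tritangent lines}\label{sec:tritangents}

From now on $M=U\oplus A_2(-1)^{\oplus3}$. Let $u,u'$ be an isotropic basis of the hyperbolic plane $U$ with $u\cdot u'=1$. Let $(s_2,s_3)$, $(s_5,s_6)$, $(s_8,s_9)$ be bases of simple roots of the other three summands. We put
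\begin{gather*}
s_1=u-s_2-s_3,\qquad s_4=u-s_5-s_6,\qquad s_7=u-s_8-s_9,\qquad s_{10}=u'-u,\\
w=4u+3u'-(s_2+s_3+s_5+s_6+s_8+s_9).
\end{gather*}
Then $w^2=18$, $s_i^2=-2$ and $w\cdot s_i=1$. We call $\{1,2,3\}$, $\{4,5,6\}$, $\{7,8,9\}$ the \emph{triangles}. For $i<j$ we have $s_i\cdot s_j=1$ if $i,j$ lie in the same triangle, or if $i\in\{1,4,7\}$ and $j=10$. Otherwise $s_i\cdot s_j=0$.

Every $y\in M^\vee$ can be written as $\alpha u+\beta u'+z$, with $\alpha,\beta\in\ZZ$ and $z$ orthogonal to $U$. We have
\[
y^2=2\alpha\beta+z^2,\qquad w\cdot y=3\alpha+4\beta+w\cdot z,\qquad (w\cdot z)^2\leq-6z^2 .
\]

\begin{lemma}\label{lem:M}
\begin{enumerate}[label=(\roman*)]
\item If $y\in M^\vee$ satisfies $y^2\geq-2$ and $|w\cdot y|\leq2$, then $\alpha\beta\leq0$.
\item The pair $(M,w)$ is admissible, and its lines are $s_1,\dots,s_{10}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $m=\alpha\beta\geq1$ and $y^2\geq-2$, then $|w\cdot y|\geq\sqrt{48m}-\sqrt{12m+12}>2$. This proves (i).

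Let now $0\neq y\in M$ be as in (i). If $\alpha\beta<0$, then $y=\pm s_{10}$. If $\alpha\beta=0$, then $z\neq0$. Hence $y^2=z^2=-2$ and $w\cdot z\in\{\pm1,\pm2\}$, so that $w\cdot y\neq0$. In this case $w\cdot y=1$ holds only if $(\alpha,\beta,w\cdot z)$ is $(0,0,1)$ or $(1,0,-2)$, and these give $s_1,\dots,s_9$.
\end{proof}

\subsection{The family}\label{subsec:family}
The lattice $N$ has signature $(2,8)$. By \cite[Theorem 1.14.4]{Nik79} it has a primitive embedding into $\widetilde\Lambda$, unique up to isometry. Any even lattice $N'$ of signature $(2,9)$ also embeds primitively into $\widetilde\Lambda$. If $N'$ contains $N$ primitively, we may therefore assume that $N\subset N'\subset\widetilde\Lambda$. The periods orthogonal to $N'$ then form a divisor in $\Omega$. At a very general point of this divisor, the algebraic classes in $\Lambda^\vee$ are exactly the $\bar\xi$ with $\xi\in N'$.

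Here $\dim\Omega=12$, and
\[
h=-\tfrac1{41}\bigl(3(v-w)+16v'\bigr),\qquad \eta\coloneqq h^2=\tfrac{16}{41},\qquad g\cdot h=\tfrac{54}{41}.
\]
By the local Torelli theorem, (A) and (D), the fourfolds $X_\varpi$ and their planes vary holomorphically over $\Omega^\circ$. Let $\mathcal P\to\Omega^\circ$ be the bundle of isomorphisms $P_0\cong\PP^2$, which is a connected complex manifold of dimension $20$. Let $\mathcal C\subset(\PP^2)^{10}$ be the variety of tuples of distinct points. The points $p_i$ define a holomorphic map
\[
\Phi\colon\mathcal P\longrightarrow\mathcal C .
\]

For a point of $\mathcal C$, let $\lambda_i$ be an equation of the line through $p_{10}$ and $p_i$. We denote by $\Delta\subset\mathcal C$ the closed subvariety on which the three quadratic forms
\[
\lambda_2\lambda_3,\qquad\lambda_5\lambda_6,\qquad\lambda_8\lambda_9
\]
are linearly dependent. The main result of this section is the following.

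\begin{theorem}\label{thm:nineteen}
The Zariski closure of $\Phi(\mathcal P)\cap\Delta$ has dimension at least $19$.
\end{theorem}

\subsection{A Lagrangian fibration}
Let $N_f=N\oplus\ZZ f$, where $f^2=0$, $f\cdot s_0=1$, and $f$ is orthogonal to $M$ and $v$. The projection of $f$ to $N_\QQ$ is $h$. Its other component has square $-\eta$, so $N_f$ has signature $(2,9)$. Let $\Omega_f\subset\Omega$ be the corresponding divisor, and let $\varpi\in\Omega_f$ be very general.

\begin{lemma}\label{lem:fnef}
We have $\varpi\in\Omega^\circ$. The class $f$ is nef on $X_\varpi$, and it is orthogonal to no algebraic root.
\end{lemma}
\begin{proof}
Let $x=nf+k\ell_0+\bar y$ be an algebraic wall class, with $n,k\in\ZZ$ and $y\in M$. Put $c=w\cdot y$. Then
\[
f\cdot x=k,\qquad h\cdot x=k+n\eta,\qquad g\cdot x=c+\tfrac{54}{41}n,\qquad x'^2=-\eta n^2 .
\]

If $k=0$, then $x^2=\bar y^2$. By Lemma \ref{lem:L}, $x$ is not a root and $c=\pm1$. If moreover $n\neq0$, both $h\cdot x$ and $g\cdot x$ have the sign of $n$.

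Assume now $k\geq1$. If we had $h\cdot x\leq0$, Lemma \ref{lem:estimate}(i) would give
\[
x^2\leq k^2/\eta+2kn\leq-k^2/\eta<-\tfrac52 .
\]
Thus
\begin{equation}\label{eq:signs}
f\cdot x>0\ \Longrightarrow\ h\cdot x>0 .
\end{equation}
Suppose in addition that $n\neq0$ and $g\cdot x\leq0$. Lemma \ref{lem:estimate}(ii) and the Cauchy--Schwarz inequality give
\[
x^2\leq-\tfrac52(k+n\eta)^2-\eta n^2\leq-\frac{k^2}{2/5+\eta}<-k^2 .
\]
Hence $k=1$, and $x^2=-\frac52+2n+3c+\bar y^2$. From $h\cdot x>0$ we get $n\geq-2$. Together with $c\leq-\frac{54}{41}n$, this gives $2n+3c\leq2$. If $y\neq0$, Lemma \ref{lem:L} shows that $x^2<-\frac52$. If $y=0$, then $n<0$, and again $x^2<-\frac52$. This contradiction proves that $\varpi\in\Omega^\circ$.

A wall class $x$ which is positive on the ample cone has $h\cdot x\geq0$. By \eqref{eq:signs} applied to $-x$, it has $f\cdot x\geq0$. Since $f^2=0$ and $f\cdot h>0$, the class $f$ is nef by (A).
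\end{proof}

The vectors $s_0$ and $f$ span a hyperbolic plane. Its orthogonal complement in $\widetilde\Lambda$, with the period $\varpi$, is the second cohomology of a K3 surface $S$. We identify $\widetilde\Lambda$ with the Mukai lattice of $S$ in such a way that $s_0=(1,0,1)$ and $f=(0,0,-1)$. Then
\[
v=(0,H,-1),\qquad s_i=(0,R_i,-2)\quad(1\leq i\leq10),
\]
where $H,R_i\in\Pic(S)$ satisfy $H^2=2$, $H\cdot R_i=1$ and $R_i\cdot R_j=s_i\cdot s_j$.

By Lemma \ref{lem:fnef}, no class of square $-2$ in $\Pic(S)$ is orthogonal to $H$. We may therefore choose the marking of $S$ so that $H$ is ample. It defines a double cover of a plane branched along a smooth sextic, with covering involution $\iota$. The $R_i$ are smooth rational curves, and they map isomorphically to ten distinct tritangent lines $L_i$. We denote by $t_i\in|H|$ the point corresponding to $L_i$, that is, the curve $R_i+\iota(R_i)$.

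\begin{proposition}\label{prop:tritangents}
There is an isomorphism $P_0\cong|H|$ which maps $p_i$ to $t_i$ for all $i$.
\end{proposition}
\begin{proof}
Let $J$ be the moduli space of sheaves on $S$ with Mukai vector $v$ which are stable for a generic polarization. It is of $\KK$-type, and the Mukai homomorphism is a Hodge isometry $\Lambda\cong H^2(J,\ZZ)$, see \cite{Yos01}. We normalize its sign so that $f$ is the pull-back of the hyperplane class under the support morphism $J\to|H|$.

On both $J$ and $X_\varpi$ the class $f$ is nef and orthogonal to no algebraic root. Hence the positive roots are, on both sides, those which are positive on $f$. By (B), our identification of lattices is induced by a birational map. Let $q\colon W\to X_\varpi$ and $q'\colon W\to J$ resolve it. By the negativity lemma $q^*f=q'^*f$. So the support morphism induces a morphism $\pi\colon X_\varpi\to|H|$. As $f\cdot\ell_0=1$, it restricts to an isomorphism $P_0\cong|H|$. As $f\cdot\ell_i=0$ for $i\geq1$, it contracts $P_i$ to a point $t$. We have to prove that $t=t_i$.

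Suppose not, and let $C_t\subset S$ be the curve given by $t$. It is either integral or of the form $R+\iota(R)$. In the second case, $R-H/2$ and $R_i-H/2$ have the same square and differ even up to sign, so they are not proportional. In both cases $R_i$ is not in the span of the components of $C_t$. Choose $D\in\Pic(S)$ orthogonal to these components, with $D\cdot R_i\neq0$, and put $\theta=(0,D,0)\in\Lambda$.

Only finitely many curves in $|H|$ are reducible. So $t$ has an open neighbourhood $V$ such that $D$ is orthogonal to every component of every curve parametrized by $V$. By the definition of the Mukai homomorphism, the degree of $\theta$ on a curve of sheaves with fixed support $C$ is the degree of $D$ on a rational $1$-cycle supported on $C$. Hence $\theta$ is numerically trivial on the fibres of $J$ over $V$.

Over $V$, the difference $q'^*\theta-q^*\theta$ is then represented by a $q$-exceptional divisor which is numerically trivial on the fibres of $q$. This divisor is zero by the negativity lemma. It follows that $\theta$ is numerically trivial on $\pi^{-1}(t)$. This contradicts $\theta\cdot\ell_i=D\cdot R_i\neq0$.
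\end{proof}

The next argument rests on the classical expression of a plane sextic in terms of a system of contact cubics.

\begin{proposition}\label{prop:sextic}
The configuration $(t_1,\dots,t_{10})$ lies in $\Delta$, and the branch sextic is determined by the lines $L_1,\dots,L_{10}$.
\end{proposition}
\begin{proof}
The divisors $R_{3j-2}+R_{3j-1}+R_{3j}$, for $j=1,2,3$, are disjoint and have the same primitive class $F$. They are therefore three fibres of an elliptic pencil. We choose their equations $a_j\in H^0(S,F)$ so that $a_1+a_2+a_3=0$.

The norm $T_j=a_j\,\iota^*a_j$ is a cubic form defining $L_{3j-2}+L_{3j-1}+L_{3j}$. The section $a_1\iota^*a_2-a_2\iota^*a_1$ of $3H$ is anti-invariant. It is non-zero, since $F\cdot R_{10}=1$ and $\iota^*F\cdot R_{10}=2$ show that $\iota$ does not preserve the pencil. Its square is thus an equation of the branch sextic, and it equals
\begin{equation}\label{eq:sextic}
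(T_3-T_1-T_2)^2-4T_1T_2 .
\end{equation}

We restrict to $R_{10}\cong L_{10}$. The section $a_j$ becomes a linear form $b_j$ vanishing at $L_{10}\cap L_{3j-2}$. We have $R_{10}\cdot\iota(R_i)=1-R_{10}\cdot R_i$. Hence $\iota^*a_j$ becomes a quadratic form $Q_j$, whose divisor is cut out by $L_{3j-1}+L_{3j}$. These forms satisfy
\[
b_1+b_2+b_3=0,\qquad Q_1+Q_2+Q_3=0 .
\]
Under projective duality, the line through $t_{10}$ and $t_i$ corresponds to the point $L_{10}\cap L_i$. So the second relation says that the configuration lies in $\Delta$.

Distinct fibres of an elliptic pencil are disjoint. Hence no two of the $b_j$ are proportional, and no two of the $Q_j$ are. The ten lines and the two relations therefore determine each of the triples $(b_j)$ and $(Q_j)$ up to a scalar. Since $T_j$ restricts to $b_jQ_j$, they determine $(T_1,T_2,T_3)$ up to a scalar, and hence the curve \eqref{eq:sextic}.
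\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nineteen}]
Let $\mathcal P_f$ be the part of $\mathcal P$ over $\Omega_f\cap\Omega^\circ$. It has dimension $19$. By Propositions \ref{prop:tritangents} and \ref{prop:sextic} and continuity, $\Phi(\mathcal P_f)\subset\Delta$.

The image of a very general point of $\mathcal P_f$ determines the sextic, and hence $S$. This leaves countably many possibilities for $\varpi$. For each of them there are finitely many possibilities for the isomorphism $P_0\cong\PP^2$, because a smooth sextic has finitely many automorphisms. Thus $\Phi|_{\mathcal P_f}$ has generic rank $19$.
\end{proof}

\section{Three collinear points}\label{sec:collinear}

We keep the notation of Section \ref{sec:tritangents}. Our aim is to find a configuration outside $\Delta$.

\begin{theorem}\label{thm:collinear}
There exists $\varpi\in\Omega^\circ$ such that $p_2,p_5,p_{10}$ are collinear, while none of the triples $(p_3,p_6,p_{10})$, $(p_2,p_8,p_{10})$, $(p_2,p_9,p_{10})$ is collinear.
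\end{theorem}

We first record a consequence of the deformation theory of rational curves. The argument follows Ran \cite{Ran95} and Amerik--Verbitsky \cite[\S4]{AV15}.

\begin{lemma}\label{lem:decomposition}
Let $C$ be a rational curve on a projective fourfold $X$ of $\KK$-type. Then $[C]$ is a sum of classes $x_j\in H_2(X,\ZZ)$ such that $x_j^2\geq-\frac52$ and a positive multiple of $x_j$ is the class of an irreducible curve.
\end{lemma}
\begin{proof}
We use induction on the degree of $C$. Let $\mathcal M$ be a component of the space of irreducible rational curves on $X$ which contains $C$. We may assume that $C$ is a general point of $\mathcal M$. In the total space of the universal deformation of $X$, which has dimension $25$, the curve $C$ moves in a family of dimension at least $22$. This family lies over the $20$-dimensional locus where $[C]$ remains a Hodge class. Hence $\dim\mathcal M\geq2$.

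If $\dim\mathcal M=2$, then $C$ deforms to a manifold whose rational $(1,1)$-classes are the multiples of $[C]$. By (A), either $[C]^2\geq0$ or $[C]$ is proportional to a wall class, since otherwise some K\"ahler class would vanish on $C$. In both cases $[C]$ is a positive multiple of an integral class of square at least $-\frac52$.

Suppose that $\dim\mathcal M\geq3$. The curves do not cover $X$. Rational curves covering a divisor are tangent to the kernel of the restricted symplectic form, so they depend on two parameters only. Hence our curves sweep out a surface, and a positive-dimensional family of them passes through two distinct points. By bend and break, $[C]$ is a sum of classes of rational curves of smaller degree.
\end{proof}

\subsection{An additional root}
Let $N_\delta=N\oplus\ZZ\delta$, where $\delta^2=-2$, $\delta\cdot v=0$, $\delta\cdot s_0=1$ and
\[
(\delta\cdot s_1,\dots,\delta\cdot s_{10})=(1,-1,0,\ 1,-1,0,\ 0,0,0,\ -1).
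\]
We use the subscript $M$ for the orthogonal projection to $M_\QQ$. We have
\[
\delta_M=-u+\tfrac13(2s_2+s_3)+\tfrac13(2s_5+s_6),\qquad\delta_M^2=-\tfrac43,\qquad\delta\cdot w=\delta\cdot v'=-1 .
\]
By \eqref{eq:gram}, the projection of $\delta$ to the span of $v-w$ and $v'$ has square $\frac8{41}$. So the component of $\delta$ orthogonal to $N$ has square $-2+\frac43-\frac8{41}=-\frac{106}{123}$, and $N_\delta$ has signature $(2,9)$.

For the rest of this section, $\varpi$ is a very general point of the corresponding divisor of $\Omega$. The algebraic classes in $\Lambda^\vee$ are the $x=n\delta+k\ell_0+\bar y$ with $n,k\in\ZZ$ and $y\in M$. They satisfy
\begin{equation}\label{eq:degrees}
h\cdot x=k+\tfrac{13}{41}n,\qquad g\cdot x=w\cdot y+\tfrac{49}{41}n,\qquad x'^2=-\tfrac{106}{123}n^2 .
\end{equation}

The vectors $w$, $s_2-s_3$ and $s_5-s_6$ are pairwise orthogonal, with squares $18$, $-6$ and $-6$. Any $\mu\in\pm\delta_M+M$ pairs with each of the last two to an integer prime to $3$. Therefore
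\begin{equation}\label{eq:coset}
\mu^2\leq\tfrac1{18}(w\cdot\mu)^2-\tfrac13\qquad\text{for all }\mu\in\pm\delta_M+M .
\end{equation}

\begin{lemma}\label{lem:small}
Let $\xi=\delta+y$ with $y\in M$, and assume that $\bar\xi^2\geq-\frac52$. Put $c=w\cdot y$ and $a_i=\xi\cdot s_i$ for $1\leq i\leq 10$. Then:
\begin{enumerate}[label=(\roman*)]
\item $|c|\leq1$ and $\xi^2=-2$;
\item on each triangle, either the $a_i$ are $1,-1,0$ in some order, or they all lie in $\{0,-1\}$;
\item $a_8=a_9=0$, $a_{10}\geq-1$, and $a_3,a_6,a_{10}$ are not all equal to $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\bar\xi^2=\xi^2-c^2/2$, $\xi^2=\xi_M^2-\frac23$ and $w\cdot\xi_M=c-1$. By \eqref{eq:coset},
\[
\xi^2\leq-1+\tfrac1{18}(c-1)^2 .
\]
For $|c|\geq3$ this gives $\bar\xi^2<-\frac52$. For $|c|\leq2$ it shows that the even integer $\xi^2$ is negative. Then $\bar\xi^2\geq-\frac52$ forces (i).

Write $\xi_M=\alpha u+\beta u'+z$. By (i) we have $2\alpha\beta+z^2=-\frac43$. The first two components of $z$ lie in non-trivial cosets of $A_2(-1)$, so $z^2\leq-\frac43$ and $\alpha\beta\geq0$. Lemma \ref{lem:M}(i) then gives $\alpha\beta=0$ and $z^2=-\frac43$. Hence the third component of $z$ vanishes, and the first two are minimal vectors in their cosets. Explicitly, $a_8=a_9=0$ and
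\[
(a_2,a_3),\ (a_5,a_6)\ \in\ \{(-1,0),\ (0,1),\ (1,-1)\}.
\]

The sum of the $a_i$ over each triangle is $\beta$, and $a_{10}=\alpha-\beta$. Put $e=a_2+a_3+a_5+a_6$, so that $|e|\leq2$. The equality $w\cdot\xi_M=c-1$ reads $3\alpha+4\beta=c-1+e$. This leaves three cases:
\begin{itemize}
\item $(\alpha,\beta)=(0,0)$ and $a_{10}=0$;
\item $(\alpha,\beta)=(-1,0)$, $a_{10}=-1$ and $e\leq-1$;
\item $(\alpha,\beta)=(0,-1)$, $a_{10}=1$ and $e=-2$.
\end{itemize}
In the first two cases (ii) is clear. In the last, $(a_1,\dots,a_9)=(0,-1,0,0,-1,0,-1,0,0)$. Finally, $a_3=a_6=-1$ implies $e=0$, which is incompatible with $a_{10}=-1$.
\end{proof}

\begin{lemma}
We have $\varpi\in\Omega^\circ$.
\end{lemma}
\begin{proof}
Suppose that $x=n\delta+k\ell_0+\bar y$ is a wall class with $n\neq0$ and $(h\cdot x)(g\cdot x)\leq0$. Put $c=w\cdot y$. By Lemma \ref{lem:estimate}(ii) and \eqref{eq:degrees}, we have $|n|=1$ and $0<|h\cdot x|<1$. Changing sign, we may assume $h\cdot x>0\geq g\cdot x$. Then $(n,k)$ is $(1,0)$ or $(-1,1)$.

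In the first case $g\cdot x=c+\frac{49}{41}$, which is positive by Lemma \ref{lem:small}(i).

In the second case $g\cdot x\leq0$ gives $c\leq1$. We have $x=\bar\xi$ for $\xi=y-v'-\delta$. This vector satisfies $\xi\cdot v=c-3$, $\xi^2=\xi_M^2-\frac23$ and $w\cdot\xi_M=c+1$. By \eqref{eq:coset},
\[
x^2\leq-1+\tfrac1{18}(c+1)^2-\tfrac12(c-3)^2\leq-\tfrac{25}9<-\tfrac52 .
\]
Both cases are therefore impossible.
\end{proof}

\begin{remark}\label{rmk:subsets}
The values of a linear form on $s_1,\dots,s_{10}$ can be prescribed freely, provided that their sums over the three triangles are equal. So Proposition \ref{prop:flop} applies to a subset $I$ unless $I$ contains one triangle and is disjoint from another.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:collinear}]
We first show that $p_2,p_5,p_{10}$ are collinear. The root $\delta$ is positive on $h+g$, and it pairs to $1$ with $s_1-s_3\in\Lambda$. Let $E$ be the effective divisor of class $\delta$ given by (C).

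We claim that $P_0\not\subset E$. Otherwise, since $h$ is nef, each point of $P_0$ would lie on a rational curve of $h$-degree at most $\frac{13}{41}$. Such a curve is not contained in $P_0$, because $h\cdot\ell_0=1$. We would obtain a smooth connected surface $B$ and a morphism $\varphi\colon B\times\PP^1\to X_\varpi$ with three-dimensional image, such that $B\times\{0\}$ dominates $P_0$. The pull-back of the symplectic form under $\varphi$ comes from $B$. It vanishes on $B\times\{0\}$, and hence everywhere. This is impossible, as isotropic subvarieties have dimension at most $2$.

Since $\delta\cdot\ell_0=1$, it follows that $E\cap P_0$ is a line. For $i=2,5,10$ we have $\delta\cdot\ell_i<0$, and hence $P_i\subset E$. So this line contains $p_2$, $p_5$ and $p_{10}$.

Let now $I$ be one of $\{3,6,10\}$, $\{2,8,10\}$, $\{2,9,10\}$, and suppose that a line of $P_0$ contains the $p_i$ with $i\in I$. By Remark \ref{rmk:subsets} the flop $X_I$ is projective, and $h$ is nef on it. The exceptional curves of the strict transform of $P_0$ have class $-\ell_i$. Hence the strict transform of our line has class
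\[
\gamma=\ell_0+\sum_{i\in I}\ell_i,\qquad h\cdot\gamma=1 .
\]

Decompose $\gamma$ by Lemma \ref{lem:decomposition}. The summands of $h$-degree $0$ come from contracted curves. They are therefore of the form $-\ell_i$ with $i\in I$, or $\ell_j$ with $j\geq1$ and $j\notin I$. Any other summand $x$ has $0<h\cdot x\leq1$ and $x^2\geq-\frac52$. By Lemma \ref{lem:estimate}(i) and \eqref{eq:degrees}, the pair $(n,41\,h\cdot x)$ is one of
\[
(0,41),\qquad(1,13),\qquad(-1,28),\qquad(2,26).
\]
So either there is a single summand of positive degree, or there are two, of degrees $\frac{13}{41}$ and $\frac{28}{41}$.

The sum of the summands of positive degree is $\ell_0+\bar y$, where
\[
y=y_+-y_-,\qquad y_+=\sum_{i\in I}b_is_i,\qquad y_-=\sum_{j\notin I}m_js_j,
\]
for integers $b_i\geq1$ and $m_j\geq0$. Put $\xi=0$ in the first case. In the second, let $\xi\in\delta+M$ be such that $\bar\xi$ is the summand of degree $\frac{13}{41}$. In both cases, the remaining summand is the projection of $y-v'-\xi$ to $\Lambda^\vee$. Projection does not increase squares, so
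\begin{equation}\label{eq:final}
(y-v'-\xi)^2\geq-\tfrac52 .
\end{equation}

Put $a_i=\xi\cdot s_i$. The $s_i$ with $i\in I$ are pairwise orthogonal, and $y_+\cdot y_-\geq0$. The vector $y_-$ is supported on the three triangles. The contribution of one triangle to $y_-^2+2y_-\cdot\xi$ is
\[
-\sum_{i<j}(m_i-m_j)^2+2\sum_i m_ia_i ,
\]
where the indices run over the triangle and $m_i=0$ for $i\in I$. The sum of squares is at least $2(\max m_i-\min m_i)$. So this contribution is non-positive, trivially if $\xi=0$ and by Lemma \ref{lem:small}(ii) otherwise. We conclude that
\[
y^2-2y\cdot\xi\leq-2\sum_{i\in I}b_i(b_i+a_i).
\]

If $\xi=0$, this gives $(y-v')^2=2+y^2\leq-4$. If $\xi\neq0$, Lemma \ref{lem:small} shows that the $a_i$ with $i\in I$ are at least $-1$ and are not all equal to $-1$. Since $\xi^2=-2$ and $\xi\cdot v'=-1$, we get
\[
(y-v'-\xi)^2=-2+y^2-2y\cdot\xi\leq-4 .
\]
Both cases contradict \eqref{eq:final}.
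\end{proof}

\section{Blow-ups at general points}\label{sec:general}

We can now combine the results of the last two sections.

\begin{proof}[Proof of Theorem \ref{thm:ten}]
For the configuration of Theorem \ref{thm:collinear}, the forms $\lambda_2$ and $\lambda_5$ are proportional, while $\lambda_3$ and $\lambda_6$ are not. So $\lambda_2\lambda_3$ and $\lambda_5\lambda_6$ are independent and divisible by $\lambda_2$. The form $\lambda_8\lambda_9$ is not divisible by $\lambda_2$. Hence this configuration does not lie in $\Delta$.

The Zariski closure $Z$ of $\Phi(\mathcal P)$ in $\mathcal C$ is irreducible, because $\mathcal P$ is a connected manifold. We have just seen that $Z\cap\Delta$ is a proper closed subset of $Z$. By Theorem~\ref{thm:nineteen} it has dimension at least $19$. Therefore $Z=\mathcal C$.

Let $r\leq10$. Choose $I\subset\{1,\dots,10\}$ with $r$ elements, whose intersections with the three triangles differ in size by at most one. Let $\Phi_I\colon\mathcal P\to(\PP^2)^r$ be given by the points $p_i$ with $i\in I$. Its image is Zariski dense. By Remark \ref{rmk:subsets} and Proposition \ref{prop:flop}, this image lies in the set of configurations whose blow-up embeds into a projective fourfold of $\KK$-type.

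This set is a countable union of constructible sets, by the existence of Hilbert schemes. By the Baire category theorem and analytic continuation, $\Phi_I(\mathcal P)$ is contained in the closure of one of them. That constructible set is then dense, so it contains a non-empty Zariski open subset of $(\PP^2)^r$.
\end{proof}

The last proof combines the count of moduli from \cite{EHKMPS} with the argument of van Lint and Seidel \cite{vLS66} which bounds the number of equiangular lines.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $k$ be the rank of the image of $H_2(Y,\QQ)$ in $H_2(X,\QQ)$. The pairs $(X,Y)$, with $Y$ presented as a blow-up of $\PP^2$, belong to countably many algebraic families. Since the points are very general, our pair belongs to a family which dominates the space of configurations.

Along this family $k$ independent classes remain algebraic. So the fourfolds have at most $21-k$ moduli. The surface $Y$ is rigid in $X$, because its normal bundle is $\Omega^1_Y$. Hence
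\[
2r-8\leq21-k .
\]

Let $\ell_1,\dots,\ell_{10}$ be the classes of the lines in the ten planes. They lie in the image of $H_2(Y,\QQ)$. Since the planes are disjoint, (D) gives $\ell_i\cdot\ell_j=\pm\frac12$ for $i\neq j$. The real symmetric matrix $G=(-2\,\ell_i\cdot\ell_j)$ thus has rank at most $k$, with $\operatorname{tr}G=50$ and $\operatorname{tr}G^2=340$. The Cauchy--Schwarz inequality for its non-zero eigenvalues gives $k\geq50^2/340>7$. Therefore $2r-8\leq13$, that is, $r\leq10$.
\end{proof}

\end{document}
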